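\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\pf}[1]{\noindent{\it #1.}\ }
\newcommand{\qed}{\hfill q.e.d.\medskip}
\numberwithin{equation}{section}

\title{A classification of curvature-adapted isoparametric submanifolds in symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the curvature-adapted isoparametric submanifolds with flat section, of any codimension, in all symmetric spaces of non-compact type. Each of them arises, by extension along the unipotent radical of a parabolic subgroup, from the product of a principal orbit of a Hermann action and an isoparametric submanifold of a Euclidean space. We assume neither completeness nor analyticity, and we impose no condition on focal points on the ideal boundary. The proof rests on a Cartan type identity which holds in the same generality.
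\end{abstract}

\section{Introduction}

Let $N=G/K$ be a symmetric space of non-compact type, where $G$ is the identity component of the isometry group. A submanifold $M$ of $N$ has {\it flat section} if each normal space is tangent to a flat totally geodesic submanifold. Following [HLO], such a submanifold is called {\it isoparametric} if its normal bundle is flat and its nearby local parallel submanifolds have constant mean curvature in the radial directions. Throughout, submanifolds are connected, immersed and of class $C^\infty$, and isoparametric submanifolds have flat section. For a hypersurface, the only condition is that the nearby parallel hypersurfaces have constant mean curvature. We call $M$ {\it curvature-adapted} if, for every normal vector $\xi$, the Jacobi operator $R(\xi)=R(\cdot,\xi)\xi$ preserves the tangent space and commutes with the shape operator $A_\xi$.

The basic examples are the principal orbits of Hermann actions, that is, of actions of symmetric subgroups of $G$ [K2]. Koike [K1, Theorem C] proved that a complete curvature-adapted isoparametric $C^\omega$-hypersurface is such an orbit if it has no focal point of non-Euclidean type on the ideal boundary $N(\infty)$. In [K4] he proved homogeneity in higher codimension for full irreducible complete $C^\omega$-submanifolds, under a similar condition on focal points. These conditions exclude the horospheres, and also the inhomogeneous hypersurfaces found by Dom\'{\i}nguez-V\'azquez and Sanmart\'{\i}n-L\'opez [DS] in every space of rank at least three. Classifications without such a condition are known in particular spaces: see Berndt [B1,B2] for complex and quaternionic hyperbolic spaces, and the recent papers [CLY,LTY] for products of two real space forms, where curvature-adaptedness is not assumed.

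In this paper we remove the condition on focal points, in every symmetric space of non-compact type and in every codimension. We begin with a Cartan type identity. Let $M$ be curvature-adapted and isoparametric, and let $x\in M$. Then $T_xM$ is the sum of common eigenspaces $E_i$, of dimension $m_i$, on which $A_\xi=\lambda_i(\xi)$ and $R(\xi)=-\alpha_i(\xi)^2$ for linear forms $\lambda_i,\alpha_i$ on $T^\perp_xM$. Put
$$j_i(z)=\cosh\alpha_i(z)-\lambda_i(z)\frac{\sinh\alpha_i(z)}{\alpha_i(z)}\qquad(z\in(T^\perp_xM)^{\bf c}).$$
The zero set of $j_i$ is a possibly empty union of affine hyperplanes with a real normal vector (see Section 2). These are the {\it complex focal hyperplanes}.

\stm{Theorem A.}{Let $M$ be a curvature-adapted isoparametric submanifold in a symmetric space of non-compact type. Let $\Pi$ be a complex focal hyperplane with real unit normal $n$. If $z\in\Pi$ lies on no other complex focal hyperplane, then
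\begin{equation}\label{cartan}
\sum_{j_i(z)\ne0}m_i\,\frac{\partial_nj_i(z)}{j_i(z)}=0.
\end{equation}
Moreover, ${\rm Re}\la\cdot,n\ra$ takes the same value on all complex focal hyperplanes parallel to $\Pi$.}

\noindent{\bf Remark 1.1.} For a hypersurface, \eqref{cartan} is the identity of [K1, Theorem B], now without its hypothesis on $N(\infty)$. As in [K1], and earlier for spheres in [No,M\"u], it expresses the minimality of a focal submanifold.

\medskip
Let $\f q=\f l\oplus\f u$ be a parabolic subalgebra of $\f g={\rm Lie}\,G$, with Levi subalgebra $\f l$ and nilradical $\f u$. We allow $\f q=\f g$. It determines a horospherical decomposition
$$N=U\cdot(N_{\f q}\times\f a_{\f q}),\qquad U=\exp\f u.$$
Here $N_{\f q}\times\f a_{\f q}$ is totally geodesic, the boundary component $N_{\f q}$ is a symmetric space of non-compact type or a point, and $\f a_{\f q}$ is a Euclidean space. Define $\delta_{\f q}\in\f a_{\f q}$ by $\la\delta_{\f q},\xi\ra=\tr(\ad\xi|_{\f u})$ for $\xi\in\f a_{\f q}$. Our main result is the following.

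\stm{Theorem B.}{A submanifold of a symmetric space $N$ of non-compact type is curvature-adapted and isoparametric if and only if it is an open part of
\begin{equation}\label{model}
U\cdot(M_1\times M_2)
\end{equation}
for some horospherical decomposition of $N$, where

{\rm(i)} $M_1$ is a principal orbit of a Hermann action on $N_{\f q}$ (possibly $M_1=N_{\f q}$);

{\rm(ii)} $M_2=M_0\times V\subset\f a_{\f q}$, where $V$ is a linear subspace and $M_0$ is a point or a compact isoparametric submanifold of $V^\perp$ on which $\la\delta_{\f q},\cdot\ra$ is constant.}

For hypersurfaces the list is short. Fix an Iwasawa decomposition $\f g=\f k\oplus\f a\oplus\f n$, and let $o$ be the point fixed by $\f k$. Define $\delta\in\f a$ by $\la\delta,\xi\ra=\tr(\ad\xi|_{\f n})$. For a subspace $\f b\subset\f a$, let $S_{\f b}$ be the connected subgroup with Lie algebra $\f b\oplus\f n$.

\stm{Theorem C.}{Up to congruence, the curvature-adapted isoparametric hypersurfaces in a symmetric space of non-compact type are exactly the open parts of the following:

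{\rm(i)} $U\cdot(M_1\times\f a_{\f q})$, where $M_1$ is a principal orbit of a Hermann action of cohomogeneity one on a boundary component $N_{\f q}$;

{\rm(ii)} $S_{\f b}\cdot o$, where $\f b$ has codimension one in $\f a$;

{\rm(iii)} the tubes around $S_{\f b}\cdot o$, where $\f b$ has codimension at least two in $\f a$ and $\delta\in\f b$.}

\stm{Corollary D.}{Let $M$ be a curvature-adapted isoparametric submanifold in a symmetric space $N$ of non-compact type.

{\rm(i)} If $M$ has no focal point of non-Euclidean type on $N(\infty)$, then it is an open part of a principal orbit of a Hermann action on $N$.

{\rm(ii)} If ${\rm rank}\,N\le2$, or if $M$ is a hypersurface with constant principal curvatures, then $M$ is an open part of a homogeneous submanifold.}

\noindent{\bf Remark 1.2.} (i) Corollary D (i) contains [K1, Theorem C].

(ii) The constructions in Theorems B and C are known ones, or combinations of them. In Theorem C, (i) is the canonical extension of [BT2,Do], (ii) is due to [BT1], and (iii) is due to [DS], where the extension of Euclidean submanifolds was also introduced. What is new is that there are no other curvature-adapted examples.

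(iii) Curvature-adaptedness cannot be dropped (see [K1, Remark 1.3]). We make no claim about non-flat sections or about spaces of compact type.

\medskip
To prove Theorem B we regard normal fields as maps into $\f g$, and we show that a bundle $\f m\subset M\times\f g$ built from the shape operators is parallel for a canonical connection. The idea of obtaining homogeneity from such a connection comes from [OS,Ol]. The eigenspaces which give focal points on $N(\infty)$ are not controlled by Theorem A. We treat them by following horocycles inside $M$ (Lemma 4.3), and then show that they lie in the nilradical of one fixed parabolic subalgebra.

Section 2 contains the preliminaries and Section 3 the proof of Theorem A. The connection is studied in Section 4. Theorems B and C and Corollary D are proved in Section 5.

\section{Basic notions}

Let $\la\,,\ra$ be the invariant non-degenerate symmetric bilinear form on $\f g$ which induces the metric of $N$. Each $x\in N$ gives a Cartan involution $\theta_x$ and a Cartan decomposition $\f g=\f k_x\oplus\f p_x$. We often omit $x$. We identify $T_xN$ with $\f p_x$. Then the Killing field of $Z\in\f g$ has the value $Z_{\f p}$, the differential of $g\in G$ is $\Ad(g)$, and $R(\xi)=-(\ad\xi)^2$. Parallel translation along $\exp(tX)x$, $X\in\f p_x$, is $e^{t\ad X}$. Hence a vector field $Y$, regarded as a $\f g$-valued function, satisfies
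\begin{equation}\label{dY}
dY(X)=\nabla_XY+[X,Y].
\end{equation}
Brackets always denote the pointwise bracket of $\f g$.

Next we recall parabolic subalgebras (see [Eb, \S2.17]). Let $\f q$ be parabolic and $o\in N$. Its nilradical is $\f u=\f q^\perp$, and $\f l=\f q\cap\theta_o\f q$ is a Levi subalgebra. It is the direct sum of the sum $\f g_{\f q}$ of its non-compact simple ideals, a central subspace $\f a_{\f q}\subset\f p_o$, and an ideal contained in $\f k_o$. The orbit of $\f l$ through $o$ is the totally geodesic submanifold $F_{\f q}=N_{\f q}\times\f a_{\f q}$, where $N_{\f q}$ is the symmetric space of $\f g_{\f q}$. For $y\in F_{\f q}$, the algebra $\f l$ is $\theta_y$-stable, $T_yF_{\f q}=\f l\cap\f p_y=\f q\cap\f p_y$, and $T_y^\perp F_{\f q}=\f u_{\f p}$. The map $U\times F_{\f q}\to N$ is an analytic diffeomorphism.

A {\it Hermann action} on $N$ is the action of the connected subgroup $H$ whose Lie algebra is the fixed algebra of an automorphism $\sigma$ of $\f g$ with $\sigma^2={\rm id}$ which preserves $\la\,,\ra$. The last condition is automatic for the Killing metric. The orbits of $H$ are closed, and an orbit is principal if and only if its normal spaces are abelian. Indeed, $\sigma$ commutes with some $\theta_p$. The orbit $Hp$ is then totally geodesic, and its normal exponential map is an equivariant diffeomorphism. For $\xi\in T_p^\perp(Hp)$, the normal space of the orbit through $\exp(\xi)p$ is the centralizer of $\xi$ in $T_p^\perp(Hp)$. So the assertion reduces to the classical one for isotropy representations of symmetric spaces.

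We use the following published results.

\stm{Fact 1 ([BoT, \S3]).}{Let $\f u_0\subset\f g$ be a subalgebra consisting of $\ad$-nilpotent elements. Then some parabolic subalgebra contains the normalizer of $\f u_0$ and has $\f u_0$ in its nilradical.}

\stm{Fact 2 ([Mos]).}{Every semi-simple subalgebra of $\f g$ is stable under a Cartan involution. In particular, $\la\,,\ra$ is non-degenerate on it.}

\stm{Fact 3 ([T1], [T2, Theorem 3.4]).}{An isoparametric submanifold of a Euclidean space is an open part of a closed analytic isoparametric submanifold $M_0\times V$. Here $V$ is a linear subspace, $M_0\subset V^\perp$ is a point or a compact isoparametric submanifold, and the images of the shape operators span $TM_0$.}

Now let $M$ be a submanifold with flat section, so that $\f s_x:=T^\perp_xM$ is abelian. Suppose that the Killing field of $Z\in\f g$ is tangent to $M$ near $x$. Differentiating $\la Z,\xi\ra=0$ for a normal field $\xi$, and using \eqref{dY} and $[\xi,Z]\perp\f s_x$, we get
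\begin{equation}\label{kill}
A_\xi Z_{\f p}=[\xi,Z]_{\f p}.
\end{equation}

Assume in addition that $M$ is curvature-adapted and has flat normal bundle. Locally we identify all $\f s_x$ with the space $\f s$ of parallel normal fields. Let $\f g=\f z\oplus\f w$, where $\f z=\f g_0$ and $\f w=\bigoplus_{\alpha\ne0}\f g_\alpha$, be the weight decomposition with respect to $\f s_x$. Choose $v\in\f s$ on which distinct weights take distinct values, and call $\alpha$ positive if $\alpha(v)>0$. For positive $\alpha$ put
$$\f w_\alpha=\f g_\alpha\oplus\f g_{-\alpha},\qquad\f p_\alpha=\f w_\alpha\cap\f p,\qquad J=\pm{\rm id}\ \text{ on }\f g_{\pm\alpha}.$$
Write $P=P_++P_-$ for $P\in\f w_\alpha$. The operator $J$ is skew-symmetric, $J^2={\rm id}$, and $J$ interchanges $\f w\cap\f p$ and $\f w\cap\f k$. For $X\in\f p_\alpha$ we have $\theta X_\pm=-X_\mp$, and $X\mapsto X_\pm$ is an isomorphism onto $\f g_{\pm\alpha}$. We have
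$$T_xM=T_0\oplus\bigoplus_{\alpha>0}\f p_\alpha,\qquad T_0:=(\f z\cap\f p)\ominus\f s_x.$$
The $T_0$-component of $X$ is denoted by $X_0$. For generic $\xi$ the summands are the eigenspaces of $R(\xi)$, so they are preserved by all shape operators.

For $\xi\in\f s$, \eqref{dY} reads
\begin{equation}\label{dxi}
d\xi(X)=-A_\xi X-[\xi,X].
\end{equation}
Differentiating $[\xi,\eta]=0$ gives $[\eta,A_\xi X]=[\xi,A_\eta X]$. Hence $A_\xi=\alpha(\xi)C_\alpha$ on $\f p_\alpha$, for a symmetric operator $C_\alpha$. Let $E_{\alpha,c}$ be its $c$-eigenspace. On $T_0$ the shape operators commute by the Ricci equation. Thus there are three kinds of common eigenspaces $E_i$:

\smallskip
(a) $E_i\subset T_0$, and $j_i=1-\lambda_i$;

(b) $E_i=E_{\alpha,c}$ with $c^2\ne1$, and $j_i=\sinh(\zeta-\alpha)/\sinh\zeta$, where $\zeta\in\mathbb C$ and $\coth\zeta=c$;

(c) $E_i=E_{\alpha,c}$ with $c=\pm1$, and $j_i=e^{-c\alpha}$.

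\smallskip
For $z\in\f s$, let $f_z(x)=\exp(z_x)x$ be the end-point map. For $X\in E_i$ and $\eta\in\f s$, the Jacobi equation and \eqref{dxi} give
$$df_z(X)=j_i(z)e^{\ad z}X,\qquad d\eta(X)_{\f p_{f_z(x)}}=\partial_\eta j_i(z)\,e^{\ad z}X.$$
Suppose that $f_z$ has constant rank, with local image $F$. Then $\eta_x$ is normal to $F$ at $f_z(x)$, and
\begin{equation}\label{trace}
\tr A^F_{\eta_x}=-\sum_{j_i(z)\ne0}m_i\frac{\partial_\eta j_i(z)}{j_i(z)}.
\end{equation}
It follows that $M$ is isoparametric if and only if the function
$$\Theta_x:=\prod_ij_i^{m_i}$$
on $\f s$ is locally independent of $x$ (compare [HLO, Proposition 2.1]).

Assume from now on that $M$ is isoparametric. Its mean curvature vector $\mathcal H$ is parallel. When $M$ is written locally as a graph, $\Delta^\perp\mathcal H=0$ is an analytic quasi-linear elliptic system with scalar principal part $g^{ab}g^{cd}\partial_a\partial_b\partial_c\partial_d$. Smooth solutions of analytic elliptic systems are analytic [Mor]. Hence $M$ and its parallel normal fields are analytic.

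We fix a small connected embedded open set $M'\subset M$ on which the weights and the eigenspaces $E_i$ vary analytically, with constant dimension and constant kind. We also require that each $\lambda_i$ in (a) vanishes everywhere or nowhere, and that one $v\in\f s$ separates the weights at all points of $M'$.

\stm{Lemma 2.1.}{On $M'$, the forms $\lambda_i$ in {\rm(a)}, the pairs $(\alpha,c)$ in {\rm(b)}, and the form $\rho:=\sum_{c=\pm1}c\,(\dim E_{\alpha,c})\,\alpha$ are constant. In particular, every $C_\alpha$ has constant eigenvalues.}

\pf{Proof} The zero set of $\Theta$ in $\f s^{\bf c}$ is a fixed countable union of hyperplanes. The hyperplanes $\{\lambda_i=1\}$ and $\{\alpha=\zeta+k\pi{\bf i}\}$, $k\in\mathbb Z$, belong to this family and depend continuously on the point. So they are constant, and they determine $\lambda_i$ and $(\alpha,c)$. Dividing $\Theta$ by these factors leaves $e^{-\rho}$.\qed

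The weights $\alpha$ in (c) need not be constant. This happens in Theorem C (iii).

Finally we recall a notion from [K3,K1]. A normal geodesic $\gamma_\xi$ ends at a {\it focal point of non-Euclidean type on} $N(\infty)$ if there is an $M$-Jacobi field $Y$ along it with $|Y(t)|/t\to0$ as $t\to\infty$, such that the sectional curvature of $\xi\wedge Y(0)$ is not zero. An eigenspace of kind (c) yields such a field, decaying exponentially, along every $\gamma_\xi$ with $c\,\alpha(\xi)>0$.

\section{Proof of Theorem A}

\pf{Proof of Theorem A} Let $\ell$ be an affine function defining $\Pi$. If $j_i$ vanishes on $\Pi$, then $j_i/\ell$ is an even function of $\ell$. Hence the left side of \eqref{cartan} is $\partial_n\log(\Theta/\ell^m)(z)$, where $m$ is the order of $\Theta$ along $\Pi$. So both assertions depend only on $\Theta$, and we may assume $x\in M'$.

Extend an analytic parametrization of $M'$ near $x$ holomorphically, to obtain a complex submanifold $M^{\bf c}$ of $G^{\bf c}/K^{\bf c}$. The metric, the parallel normal fields and the $E_i$ extend holomorphically. The formulas of Section 2 remain valid, also for complex $z$.

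By Lemma 2.1, $f_z$ has constant rank on $M^{\bf c}$, and its kernel is $\mathcal K=\bigoplus_{j_i(z)=0}E_i\ne0$. Let $F$ be its local image, let $p=f_z(x)$, and let $L$ be the connected local fibre through $x$. The space $T_pF$ is non-degenerate, and for every $y\in L$ we have the orthogonal decomposition
$$T^\perp_pF=\f s_y^{\bf c}\oplus e^{\ad z_y}\mathcal K_y.$$
Let $\mathcal H_p\in\f g^{\bf c}$ be the trace of the second fundamental form of $F$ at $p$. By \eqref{trace} and Lemma 2.1 there is one $h\in\f s^{\bf c}$ such that
$$\la\mathcal H_p,\eta_y\ra=\la h,\eta\ra\qquad(y\in L,\ \eta\in\f s^{\bf c}).$$
We must show that $\la h,n\ra=0$.

Let $X\in E_i\subset\mathcal K_y=T_yL$. In case (a), $d\eta(X)=-\lambda_i(\eta)X$. In case (b), $\coth\alpha(z)=c$, and so
$$d\eta(X)=-\alpha(\eta)(cX+JX)=-\frac{\alpha(\eta)}{\sinh\alpha(z)}\,e^{\ad z}X.$$
Since $z$ lies only on $\Pi$, in both cases
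\begin{equation}\label{fibre}
d\eta(X)=b_i\la\eta,n\ra\,e^{\ad z}X,\qquad b_i\ne0.
\end{equation}
Differentiating the constant $\la\mathcal H_p,n_y\ra$ along $L$ gives $\mathcal H_p\perp e^{\ad z_y}\mathcal K_y$. Hence $\mathcal H_p=h_y$ for all $y\in L$. Thus $dh(X)=0$, and \eqref{fibre} gives $\la h,n\ra=0$. This proves \eqref{cartan}.

Let $I$ be the set of indices $i$ for which $j_i$ has zeros and its zero hyperplanes are parallel to $\Pi$. Let $rn$ be a zero of one of these $j_i$. Choose a real $u\perp n$ which is not tangent to any complex focal hyperplane that is not parallel to $\Pi$. (In codimension one take $u=0$.) For large real $|t|$ we may apply \eqref{cartan} at $rn+tu$.

Consider the terms with $i\notin I$ as $t\to\pm\infty$. Those of kind (a) tend to $0$. Those of kind (b) tend to $\pm m_i\alpha(n)\,{\rm sgn}\,\alpha(u)$. Those of kind (c) add up to $-\rho(n)$. Taking the mean of the two limits, we obtain
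\begin{equation}\label{par}
\sum_{i\in I,\ j_i(rn)\ne0}m_i\frac{\partial_nj_i(rn)}{j_i(rn)}=\rho(n).
\end{equation}
For $i\in I$ choose a zero $r_in$ of $j_i$. Then ${\rm Re}\,r_i$ does not depend on this choice. The quotient in \eqref{par} equals $1/(r-r_i)$, or $b\coth(b(r-r_i))$ with $b>0$. So its real part has the sign of ${\rm Re}(r-r_i)$.

Taking ${\rm Re}\,r$ maximal gives $\rho(n)\ge0$, and taking it minimal gives $\rho(n)\le0$. Hence $\rho(n)=0$. For maximal ${\rm Re}\,r$, all terms of \eqref{par} then have real part zero. Therefore all ${\rm Re}\,r_i$ $(i\in I)$ are equal.\qed

\stm{Corollary 3.1.}{Each $C_\alpha$ has at most two eigenvalues other than $\pm1$. If it has two, their product is $1$.}

\pf{Proof} In case (b), $c=\coth\zeta$ is real, so it equals $\coth({\rm Re}\,\zeta)$ or $\tanh({\rm Re}\,\zeta)$. By Theorem A, ${\rm Re}\,\zeta$ depends only on $\alpha$.\qed

\section{The canonical connection of a curvature-adapted isoparametric submanifold}

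In this section we work on $M'$. Define a $\f w$-valued $1$-form $\kappa$ by $\kappa=0$ on $T_0$ and
$$\kappa X=X+cJX=(1+c)X_++(1-c)X_-\qquad(X\in E_{\alpha,c}).$$
Then \eqref{dxi} becomes
\begin{equation}\label{dv}
d\xi(X)=[\kappa X,\xi]-A_\xi X_0.
\end{equation}
Put $\f m=\kappa(TM')$, $\f m_\alpha=\kappa(\f p_\alpha)$ and $\f m_{\alpha,c}=\kappa(E_{\alpha,c})$. For $X\in E_{\alpha,c}$ and $X'\in E_{\alpha,c'}$ we have
$$\la\kappa X,\kappa X'\ra=(1-cc')\la X,X'\ra,\qquad\la J\kappa X,\kappa X'\ra=(c-c')\la X,X'\ra=0.$$
Since $2\dim\f m=\dim\f w$, the orthogonal complement of $\f m$ in $\f w$ is $J\f m$. The null space of $\la\,,\ra$ on $\f m$ is
$$\f m_\infty:=\bigoplus_{\alpha>0}(\f m_{\alpha,1}\oplus\f m_{\alpha,-1}),\qquad\text{and}\qquad\f m_{\alpha,\pm1}=\f m\cap\f g_{\pm\alpha}.$$

Define a connection on $M'\times\f g$ by $D_XP=dP(X)-[\kappa X,P]$. It preserves the bracket and $\la\,,\ra$.

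\stm{Lemma 4.1.}{The bundles $\f z$ and $\f g_\alpha$ and the operator $J$ are $D$-parallel, and $X(\alpha(v))=0$ whenever $X_0=0$. The exterior covariant derivative of $\kappa$ and the curvature of $D$ are
\begin{equation}\label{str}
d^D\kappa(X,Y)=-[\kappa X,\kappa Y]_{\f w},\qquad R^D(X,Y)=-\ad\,[\kappa X,\kappa Y]_{\f z}.
\end{equation}}

\pf{Proof} By \eqref{dv}, $D_Xv=-A_vX_0\in\f z$. Let $P$ be a section of $\f g_\alpha$, where $\alpha$ may be $0$. Differentiating $[v,P]=\alpha(v)P$ gives
$$(\ad v-\alpha(v))D_XP=X(\alpha(v))P+[A_vX_0,P].$$
The right side lies in $\f g_\alpha$, which is the kernel of the diagonalizable operator $\ad v-\alpha(v)$. So both sides vanish. This proves the first sentence.

We have $R^D=-\ad\Omega$, where $\Omega(X,Y)=d^D\kappa(X,Y)+[\kappa X,\kappa Y]$. Since $Dv$ takes values in the parallel bundle $\f z$, so does $R^Dv=[v,\Omega]$. But $[v,\Omega]\in\f w$, so $\Omega\in\f z$. As $d^D\kappa$ takes values in $\f w$, we obtain \eqref{str}.\qed

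For sections $P,Q$ of $\f m$, put $\beta_X(P,Q)=\la JD_XP,Q\ra$. This is a tensor, and $\f m$ is parallel if and only if $\beta=0$. Differentiating $\la JP,Q\ra=0$ shows that $\beta_X$ is symmetric. By \eqref{str},
\begin{equation}\label{cod}
\beta_X(\kappa Y,Q)-\beta_Y(\kappa X,Q)=\la[\kappa X,\kappa Y],JQ\ra=\la\kappa X,[\kappa Y,JQ]\ra.
\end{equation}
In particular $\beta_X=0$ for $X\in T_0$. So we may write $\beta(\kappa X,P,Q)$ for $\beta_X(P,Q)$.

\stm{Lemma 4.2.}{{\rm(i)} The form $\beta$ is symmetric in all three arguments, and it is the sum of its restrictions to the spaces $\f m_\alpha$.

{\rm(ii)} $\beta(\cdot,P,Q)=0$ if $P$ and $Q$ lie in the same $\f m_{\alpha,c}$.

{\rm(iii)} If $X\in E_{\alpha,c}$ and $c^2\ne1$, then $[X_+,X_-]\in\f s_x$.}

\pf{Proof} (i) Since $\f w_\alpha$ is parallel, $\beta(\cdot,P,Q)=0$ when $P$ and $Q$ lie in different spaces $\f m_\alpha$. Let $P,Q\in\f m_\alpha$. Then
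$$[P,JQ]_{\f w}=[P_+,Q_+]-[P_-,Q_-]\in\f g_{2\alpha}\oplus\f g_{-2\alpha},$$
and this is skew-symmetric in $P,Q$. If $S\in\f m_\gamma$ with $\gamma\ne\alpha$, then \eqref{cod} gives $\beta(S,P,Q)=\la S,[P,JQ]\ra$. The left side is symmetric in $P,Q$ and the right side is skew-symmetric, so both vanish. If $S\in\f m_\alpha$, then $\la S,[P,JQ]\ra=0$, and \eqref{cod} gives $\beta(S,P,Q)=\beta(P,S,Q)$.

(ii), (iii) Let $X$ be a section of $E_{\alpha,c}$ and let $Y$ be a tangent vector. By \eqref{dY}, $D_YX=\nabla_YX+[Y-\kappa Y,X]$. Here $Y-\kappa Y\in Y_0+\f k$, so the $\f k$-component of $D_YX$ is $[Y_0,X]$. Since $c$ is constant, $J$ is parallel and $JX\in\f k$, we get
\begin{align*}
\beta_Y(\kappa X,\kappa X)&=\la J(1+cJ)D_YX,(1+cJ)X\ra\\
&=(c^2-1)\la D_YX,JX\ra=(c^2-1)\la Y_0,[X,JX]\ra.
\end{align*}
Taking $Y_0=0$ and polarizing gives (ii). For $Y\in T_0$ the left side is zero. So if $c^2\ne1$, the vector $[X,JX]=-2[X_+,X_-]\in\f z\cap\f p$ is orthogonal to $T_0$. This gives (iii).\qed

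The next lemma takes the place of the Cartan type identity for focal points on $N(\infty)$.

\stm{Lemma 4.3.}{If $Z\in\f m_{\alpha,\pm1}$, then $\beta(Z,\cdot,\cdot)=0$.}

\pf{Proof} Replacing $v$ by $-v$ changes the signs of $J$ and $c$ and leaves $\kappa$ unchanged. So we may assume $0\ne Z\in\f m_{\alpha,1}$, at a point $x$. Put $E=E_{\alpha,1}$ and $a=\alpha(v)$.

For sections $W,W'$ of $E$, the vector $D_W\kappa W'$ lies in $\f g_\alpha$ by Lemma 4.1 and in $\f m$ by Lemma 4.2. So it lies in $\kappa(E)$. Hence $D_W\kappa W=0$ is a well-posed geodesic equation for curves tangent to $E$. Solving it with initial values along a transversal hypersurface, we extend $Z$ to a local section $Z=\kappa W$ of $\kappa(E)$ with $D_WZ=0$.

Let $\phi_t$ be the flow of $W$. We have $dZ(W)=[Z,Z]=0$ and $Z_{\f p}=W$, so $\phi_t(y)=\exp(tZ_y)y$. Also $Wa=0$ and $dv(W)=-aZ$, so
\begin{equation}\label{line}
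v\circ\phi_t=v-taZ=e^{t\ad Z}v.
\end{equation}
Therefore $e^{-t\ad Z_x}$ carries $\theta$, $v$ and $\f g_{\pm\alpha}$ at $\phi_t(x)$ to the same objects at $x$. It carries $C_\alpha$ at $\phi_t(x)$ to a symmetric operator $C(t)$ on the space $\f p_\alpha$ at $x$. The eigenvalues of $C(t)$ and their multiplicities do not depend on $t$. It carries $\f m_\alpha$ at $\phi_t(x)$ to
$$\f m(t)=\{((1+C(t))X)_++((1-C(t))X)_-\mid X\in\f p_\alpha\}.$$

Let $Y\in\f p_\alpha$ at $x$, and put $P=\kappa Y$. Differentiate \eqref{line} in the direction $Y$. Since $Ya=0$,
$$dv(d\phi_tY)=-a\bigl(JP+tD_YZ+t[P,Z]\bigr),\qquad D_YZ\in\f g_\alpha.$$
By \eqref{dv}, the $\f w_\alpha$-component of any value of $dv$ lies in $J\f m_\alpha$. We apply $e^{-t\ad Z_x}$ to the last equation, take the $\f w_\alpha$-component, and apply $J$. The result is
\begin{equation}\label{poly}
P+tD_YZ+\tfrac12t^2[Z,[Z,P_-]]\in\f m(t).
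\end{equation}

The $\f g_{-\alpha}$-component of \eqref{poly} is $P_-$, which does not depend on $t$. Hence the image of $1-C(t)$ contains the image $E^\perp=\f p_\alpha\ominus E$ of $1-C(0)$. The ranks agree, so the images are equal. Thus
$$Q(t):=(1+C(t))(1-C(t))^{-1}$$
is a symmetric operator on the fixed Euclidean space $E^\perp$, with constant eigenvalues. For $X\in E^\perp$, take $Y\in E^\perp$ with $(1-C(0))Y=X$. Then $P_-=X_-$, and \eqref{poly} says that
$$(Q(t)X)_+\equiv P_++tD_YZ+\tfrac12t^2[Z,[Z,X_-]]\pmod{\kappa(E)}.$$
So $Q(t)$ is a polynomial in $t$ whose coefficients are symmetric operators. Since $\tr Q(t)^2$ is constant, $Q(t)$ is constant. Hence $D_YZ\in\kappa(E)$ for all $Y\in E^\perp$. For $Y\in E$ this was shown above. Therefore $\beta(\f m_\alpha,Z,\cdot)=0$, and Lemma 4.2 (i) finishes the proof.\qed

\stm{Proposition 4.4.}{The bundle $\f m$ is $D$-parallel. The space $\f t:=\f m\oplus[\f m,\f m]_{\f z}$ is a subalgebra of $\f g$ which does not depend on the point of $M'$, and $\f t\perp\f s_y$ for all $y\in M'$.}

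\pf{Proof} Take three vectors of $\f m_\alpha$, each lying in some $\f m_{\alpha,c}$. By Corollary 3.1, either one of them has $c=\pm1$, or two of them have the same $c$. So $\beta=0$ by Lemmas 4.2 and 4.3.

Now $d^D\kappa$ takes values in $\f m$, and $R^D$ preserves $\f m$. Put $\f t_0=[\f m,\f m]_{\f z}$. By \eqref{str}, $[\f m,\f m]_{\f w}\subset\f m$ and $[\f t_0,\f m]\subset\f m$. The Jacobi identity then gives $[\f t_0,\f t_0]\subset\f t_0$. So $\f t$ is a subalgebra at each point.

It is invariant under $D$-parallel translation, and $\kappa$ takes values in it. Hence it is preserved by the trivial connection $d=D+\ad\kappa$, that is, it is constant. Finally $\f m\perp\f s_y$, and $\la\f s_y,[\f m,\f m]\ra=\la[\f s_y,\f m],\f m\ra=0$ because $[\f s_y,\f m]\subset J\f m$.\qed

\section{Proofs of Theorems B and C}

We first examine the submanifolds of the form \eqref{model}.

\stm{Lemma 5.1.}{Let $M_1$ be a principal orbit of a Hermann action on $N_{\f q}$, and let $M_2$ be any submanifold of $\f a_{\f q}$. Then $\widehat M=U\cdot(M_1\times M_2)$ is curvature-adapted and has flat section. It is isoparametric if and only if $M_2$ is an open part of a submanifold as in Theorem B {\rm(ii)}.}

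\pf{Proof} Let $H$ be the group of the Hermann action, $\f h\subset\f g_{\f q}$ its Lie algebra and $\sigma$ its involution. The group $UH$ preserves $\widehat M$. At a point of $M_1\times M_2$, the tangent space of $\widehat M$ is $\f u_{\f p}\oplus\f h_{\f p}\oplus TM_2$. The normal space is $T^\perp M_1\oplus T^\perp M_2$, taken in $F_{\f q}$, and it is abelian.

Let $\xi=\xi_1+\xi_2$ be a normal vector. The operator $(\ad\xi)^2$ preserves $\f u$. It preserves $\f h$, because $\sigma\xi_1=-\xi_1$ and $\xi_2$ is central in $\f l$. It vanishes on $TM_2$, which is invariant under $A_\xi$. So \eqref{kill} shows that $\widehat M$ is curvature-adapted.

Extend $\xi_1$ and any normal field $\xi_2$ of $M_2$ equivariantly under $UH$. This is possible because $M_1$ is principal. The resulting fields are parallel along the $UH$-orbits, since $[Z,\xi]$ is orthogonal to the abelian normal space for every $Z\in\f g$. Hence the normal bundle of $\widehat M$ is flat if and only if that of $M_2$ is flat.

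Suppose that it is flat. By \eqref{kill}, a vector of weight $\alpha$ in $\f u$ contributes the factor $e^{-\alpha}$ to $\Theta$. Therefore
$$\Theta(\xi_1+\xi_2)=\Theta^{M_1}(\xi_1)\,\det(1-A^{M_2}_{\xi_2})\,e^{-\la\delta_{\f q},\xi_2\ra}.$$
The first factor is independent of the point by homogeneity, and the second is a polynomial in $\xi_2$. So $\widehat M$ is isoparametric if and only if $M_2$ is isoparametric and $\la\delta_{\f q},\xi_2\ra$ is constant for every parallel normal field $\xi_2$ of $M_2$. The last condition says that $\delta_{\f q}$ is orthogonal to the images of the shape operators of $M_2$. By Fact 3 and analyticity, this means that $\la\delta_{\f q},\cdot\ra$ is constant on $M_0$.\qed

For the converse, let $M$ be curvature-adapted and isoparametric, with the notation of Section 4.

\stm{Lemma 5.2.}{There is a parabolic subalgebra $\f q$, with nilradical $\f u$, such that at every $y\in M'$
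\begin{equation}\label{q}
\f t\subset\f q,\qquad\f s_y\subset\f q,\qquad\f m_\infty\subset\f u.
\end{equation}}

\pf{Proof} Let $\f r=\f t\cap\f t^\perp$, which is an ideal of $\f t$. The form $\la\,,\ra$ vanishes on $\f r$. By Fact 2, $\f r$ has no non-zero semi-simple subalgebra, so it is solvable.

At each $y$, the decomposition $\f t=\f m\oplus\f t_0$ is orthogonal. Hence $\f r=\f m_\infty\oplus(\f r\cap\f z)$, and $[\f s_y,\f r]=\f m_\infty\subset\f r$. So the normalizer $\f c$ of $\f r$ in $\f g$ contains $\f t$ and all the spaces $\f s_y$.

As $\f r$ is a solvable ideal of $\f c$, the ideal $\f u_0=[\f c,\f r]$ of $\f c$ acts nilpotently in every finite-dimensional representation of $\f c$, in particular on $\f g$. It contains $\f m_\infty$ at every $y$. Now apply Fact 1 to $\f u_0$.\qed

Fix any $\f q$ satisfying \eqref{q}, and use a point $o\in M'$ as the base point of the horospherical decomposition. Since $\f u=\f q^\perp$ is orthogonal to every $\f s_y$, the Killing fields of $\f u$ are tangent to $M'$. Hence, near $o$, $M'$ coincides with $U\cdot M''$, where $M''$ is a small connected neighbourhood of $o$ in the submanifold $M'\cap F_{\f q}$. The normal space of $M''$ in $F_{\f q}$ at $y$ is $\f s_y\subset\f l\cap\f p_y$.

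\stm{Lemma 5.3.}{Near $o$, $M''$ is an open part of $M_1\times M_2$, where $M_1$ is a principal orbit of a Hermann action on $N_{\f q}$ and $M_2$ is a submanifold of $\f a_{\f q}$.}

\pf{Proof} Let $y\in M''$. Both $\f l$ and $\f u$ are invariant under $\ad\f s_y$. If $\alpha>0$ and $Z\in\f u\cap\f g_{\pm\alpha}$, then \eqref{kill} gives $Z_{\f p}\in E_{\alpha,\pm1}$, and so $Z=\kappa(Z_{\f p})\in\f m_\infty$. With \eqref{q} we get $\f m_\infty=\f u\cap\f w$. Taking orthogonal complements in $\f w\cap\f p$, we see that the eigenspaces of kind (b) span $\f l\cap\f w\cap\f p$. Hence, with $\f m':=\bigoplus_{c^2\ne1}\f m_{\alpha,c}$,
$$\f l\cap\f w=\f m'\oplus J\f m'.$$
Since $\f m=\f m'\oplus\f m_\infty$ and $[\f m,\f m_\infty]_{\f z}\subset\f u$, we have
$$\f t':=\f t\cap\f l=\f m'\oplus[\f m',\f m']_{\f z}.$$
This subalgebra does not depend on $y$.

Let $\f l'=(\f l\cap\f w)\oplus[\f l\cap\f w,\f l\cap\f w]_{\f z}$. It is the ideal of $\f l$ generated by $\f l\cap\f w=[\f s_y,\f l]$, so it is an ideal of $\f g_{\f q}$. It is also the ideal of $\f l$ generated by $\f t'$, because $J\f m'=[v,\f m']$. So it does not depend on $y$. Write $\f g_{\f q}=\f l'\oplus\f l''$ as an orthogonal sum of ideals. The space $\f s_y$ centralizes the semi-simple algebra $\f l''$, and hence $\f s_y\subset\f l'\oplus\f a_{\f q}$.

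\smallskip
{\it Step 1: $\f t'$ is a symmetric subalgebra of $\f l'$.} Put
$$\f e=J\f m'\oplus[\f m',J\f m']_{\f z}.$$
Since $[JP,JQ]_{\f z}=-[P,Q]_{\f z}$, we have $\f l'=\f t'+\f e$. The two summands are orthogonal, because $\f m'\perp J\f m'$ and $[\f t'\cap\f z,\f m']\subset\f m'$. As $\la\,,\ra$ is non-degenerate on $\f l'$, the sum is direct and $\f e=\f l'\cap(\f t')^\perp$. Thus $\f e$ does not depend on $y$, and $[\f t',\f e]\subset\f e$.

The space $\f e_1=\{P\in\f e\mid[P,\f e]\subset\f t'\}$ is invariant under $\ad\f t'$. The $\f l'$-component $v'$ of $v$ lies in $\f e$ by Proposition 4.4, and $[v',\f e]=\f m'$. So $v'\in\f e_1$. Then $\f e_1$ contains $[\f m',v']=J\f m'$, and hence also $[\f m',J\f m']$. The $\f w$-components of these brackets lie in $J\f m'$, so their $\f z$-components lie in $\f e_1$. Therefore $\f e_1=\f e$, that is, $[\f e,\f e]\subset\f t'$.

Let $\sigma={\rm id}$ on $\f h:=\f t'\oplus\f l''$ and $\sigma=-{\rm id}$ on $\f e$. This is an involutive automorphism of $\f g_{\f q}$ preserving $\la\,,\ra$. Let $H$ be the group of the corresponding Hermann action. The normal space of $Hy$ in the $N_{\f q}$-factor is $\f e\cap\f p_y$.

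\smallskip
{\it Step 2: $\f e\cap\f p_y\subset\f s_y$.} The space $\f e\cap\f p_y$ is orthogonal to $(\f m')_{\f p}=\f l\cap\f w\cap\f p$. So it lies in $\f e\cap\f z=[\f m',J\f m']_{\f z}$, and it suffices to show that $[\f m',J\f m']_{\f z}\subset\f s_y+\f k_y$.

Let $X\in E_{\alpha,c}$ and $X'\in E_{\alpha,c'}$ be of kind (b), and put $T=[X_+,X'_-]$. Then $\theta T=[X_-,X'_+]$, and
$$[\kappa X,J\kappa X']_{\f z}=-(1-cc')(T-\theta T)-(c-c')(T+\theta T).$$
If $c\ne c'$, then $cc'=1$ by Corollary 3.1, and this vector lies in $\f k_y$. If $c=c'$, it is a multiple of $[X_+,X'_-]+[X'_+,X_-]$, which lies in $\f s_y$ by Lemma 4.2 (iii) and polarization. Brackets between different spaces $\f w_\alpha$ have no $\f z$-component. This proves Step 2.

\smallskip
{\it Step 3: the splitting.} By Step 2 the orbit $Hy$ has abelian normal space in the $N_{\f q}$-factor, so it is principal. The $\f l'$-component of any vector of $\f s_y$ is orthogonal to $\f t'$, so it lies in $\f e\cap\f p_y\subset\f s_y$. Hence $\f s_y=(\f e\cap\f p_y)\oplus(\f s_y\cap\f a_{\f q})$, and
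$$T_yM''=T_y(Hy)\oplus(T_yM''\cap\f a_{\f q})\qquad(y\in M'').$$
So the projection of $M''$ to $N_{\f q}$ is tangent to the principal $H$-orbits, and its image lies in the single orbit $M_1=Ho$. The projection to $\f a_{\f q}$ has constant rank $\dim M''-\dim M_1$. Let $M_2$ be its local image. By dimension, $M''$ is open in $M_1\times M_2$ near $o$.\qed

\pf{Proof of Theorem B} The ``if'' part is Lemma 5.1. Conversely, let $M$ be curvature-adapted and isoparametric. By Lemmas 5.2, 5.3 and 5.1, a non-empty open subset of $M$ is an open part of some $\widehat M=U\cdot(M_1\times M_2)$ satisfying (i) and (ii). The submanifold $\widehat M$ is closed, embedded and analytic, and $M$ is analytic. So the set of points of $M$ which have a neighbourhood lying in $\widehat M$ is both open and closed. Since $M$ is connected, it is an open part of $\widehat M$.\qed

\pf{Proof of Theorem C} The codimensions of $M_1$ and $M_2$ in \eqref{model} add up to one. If $M_2=\f a_{\f q}$, we obtain (i).

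Otherwise $M_1=N_{\f q}$. Let $\f a'\oplus\f n'$ be the solvable part of an Iwasawa decomposition of $\f g_{\f q}$. Then $\f a=\f a'\oplus\f a_{\f q}$ and $\f n=\f n'\oplus\f u$ give an Iwasawa decomposition of $\f g$, and $\delta_{\f q}$ is the $\f a_{\f q}$-component of $\delta$. The hypersurface \eqref{model} equals $\exp(\f n)\exp(\f a'\times M_2)\,o$. So we may assume that $\f q$ is minimal and $\f a_{\f q}=\f a$.

The hypersurface $M_2$ of $\f a$ is then a hyperplane or a round cylinder. After a translation by $\exp\f a$, it is a linear hyperplane $\f b$, or it is $S^{k-1}\times\f b$ with $k\ge2$ and $S^{k-1}$ a sphere about $0$ in $\f b^\perp$. The first case is (ii). In the second case, $\la\delta,\cdot\ra$ is constant on $S^{k-1}$ if and only if $\delta\in\f b$. The projection $N\to\f a$ along the orbits of $\exp\f n$ is a Riemannian submersion, so the preimage of the cylinder is a tube around $S_{\f b}\cdot o$. This is (iii).

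Conversely, all the hypersurfaces listed have the form \eqref{model}.\qed

\pf{Proof of Corollary D} (i) By the end of Section 2, there is no eigenspace of kind (c). Hence $\f m_\infty=0$, and $\f q=\f g$ satisfies \eqref{q}. With this choice the proof of Theorem B gives $\widehat M=M_1$.

(ii) If $M_0$ is a point, then \eqref{model} is an orbit of the group $UH\exp V$. Suppose that ${\rm rank}\,N\le2$. Then $\dim\f a_{\f q}\le2$, and $\delta_{\f q}\ne0$ unless $\f a_{\f q}=0$. So the compact connected manifold $M_0$ lies in a line, and it is a point.

For hypersurfaces, $M_0$ fails to be a point only in Theorem C (iii). There, by \eqref{kill}, the values $\alpha(\xi)$ of the positive restricted roots are principal curvatures, where $\xi$ runs over the unit sphere of $\f b^\perp$. The roots span $\f a^*$ and $\dim\f b^\perp\ge2$. So these principal curvatures are not all constant on any open set, as was observed in [DS].\qed

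\end{document}
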